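# Pulse binding and permanent memory in a fast time-delayed optoelectronic neuron

Claude

*Autonomous unpublished manuscript*

## Abstract

We analyze an artificial neuron in which a resonant-tunneling diode (RTD) drives a laser diode (LD) whose light returns after a delay. Earlier numerical work found that the circulating pulses attract and merge when the RTD is fast, and concluded that a fast device makes a poor memory. For a sharp tunneling resonance and a bias close to threshold, we derive the pulse interaction from the four-variable model, with controlled errors and no fit parameter. We then determine the multi-pulse states and their stability for every pulse number $N$. In the attractive regime, the equidistant train gives way to a stable bound state at an explicit critical spacing. The transition is supercritical for $N=2$ and hysteretic for all $N\ge3$. If the resting laser is underdamped, a fast device also stores the individual pulse distances, and the number of stable patterns grows exponentially with the delay. Each hyperbolic state persists for a smooth current-voltage characteristic.

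## I. Introduction

A nervous system can hold information by letting spikes circulate in a loop. Neuromorphic photonics borrows this principle: an excitable element regenerates its own delayed output, and the resulting *temporal localized states* (TLSs) serve as bits [1,2]. Resonant-tunneling diodes are promising elements for this purpose because they are small and fast [2,3]. The lifetime of a stored pattern, however, depends on how the pulses interact.

Mayer Martins, Gurevich, and Javaloyes [4] studied this question for the RTD-LD circuit by simulation and path continuation. They found that two pulses repel for a slow RTD, but attract and merge for a fast one. They described the attraction by an exponential ansatz with a fitted amplitude and concluded that it rules out memory in the fast regime, except for large delays. They left open which bifurcations connect the two regimes.

Related results exist for other systems. The stability of a single TLS is treated in Ref. [5]. In an excitable micropillar laser, pulse distances equalize, so that only the pulse number is retained [6]. Closest to our work, Terrien *et al.* [7] found stable non-equidistant trains in that laser and in the Yamada model. Their numerical continuation shows a period doubling for two pulses, and torus and fold bifurcations for three to five pulses. They ask how these states relate to soliton molecules. An interaction law and molecules were obtained for the delayed Adler model in Ref. [8]. Exact firing-time equations are known for phase neurons with delayed feedback [9–11], including patterns with two different intervals [10]. In spatially extended media, bound states due to non-monotonic pulse interaction are classical [12,13], and the reduction of multi-pulse stability to a matrix problem is developed in Ref. [14].

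In this article, we solve the multi-pulse problem of the RTD-LD analytically in a limit that retains all four variables and both laser time scales. We go beyond Ref. [4] in three respects.

1. We derive the interaction law. It contains a repulsive core that the fitted law lacks.
2. We find the branches that connect the repulsive and attractive regimes, with their numbers of unstable multipliers, for every $N$.
3. We prove that a fast RTD can hold arbitrarily many pulses permanently, and even a number of bits proportional to the delay.

The limit is that of a narrow resonance and a bias near threshold. It does not include the particular parameter set simulated in Ref. [4], so we do not dispute the merging seen there. We show that merging is not an inevitable consequence of speed.

Section II introduces the model and the method. Section III presents the circuit without feedback, the interaction law, the slow and fast regimes, and the time scale that separates them. Section IV concludes, and the appendices contain the proofs.

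## II. Model system and methods

### A. The RTD-LD model

The voltage $v$, current $i$, photon number $s$, and carrier number $n$ obey [4]

$$\mu\,\dot v=i-f(v)-\kappa s(t-\tau),\tag{1}$$

$$\mu^{-1}\,\dot i=v_0-v-ri,\tag{2}$$

$$t_{\rm s}\,\dot s=(n-1)s+g(n_0+n),\tag{3}$$

$$t_{\rm n}\,\dot n=j+\eta i-n(1+s).\tag{4}$$

Here $\kappa$ and $\tau$ are the feedback strength and delay, $v_0$ and $j$ are the biases, and $r$ is the resistance. The constants $\mu$, $\eta$, $n_0$ are positive, and the spontaneous emission factor satisfies $0<g<1$. Time is measured in units of the characteristic time $t_{\rm c}$ of the RTD. Thus $t_{\rm s}=\tau_{\rm s}/t_{\rm c}$ and $t_{\rm n}=\tau_{\rm n}/t_{\rm c}$, with the photon and carrier lifetimes $\tau_{\rm s}$ and $\tau_{\rm n}$. We write $\mathbf x=(v,i,s,n)$.

In scaled form, the characteristic of Refs. [4,15] is

$$f(v)=h_0\,(e^{h_1v}-1)-F(v)\Big[\frac\pi2+\arctan\frac{v-1}{\Gamma}\Big],\qquad F(v)=\ln\frac{1+e^{h_2+h_3v}}{1+e^{h_2-h_3v}},\tag{5}$$

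where $\Gamma$ is the width of the resonance.

### B. Sharp-resonance limit

As $\Gamma\to0$, the characteristic splits into two smooth branches, $f_1=h_0(e^{h_1v}-1)$ for $v<1$ and $f_2=f_1-\pi F$ for $v>1$. We set $\Gamma=r=0$. Appendix E shows that every hyperbolic periodic solution found below persists, with the same stability, for sufficiently small $\Gamma,r>0$.

Our results hold for any two smooth branches with the following properties.

**(A1)** The current drop $\Delta=f_1(1)-f_2(1)$ is positive, and the RTD is overdamped. Precisely, $f_1'>2\mu$ on $[v_{\min},1]$ and $f_2'>2\mu$ on $[1,v_{\max}]$, where $f_1(v_{\min})=f_2(1)$ and $f_2(v_{\max})=f_1(1)$.

**(A2)** The resting pump $j+\eta f_2(1)$ is positive.

We bias the RTD slightly above the drop and scale the feedback accordingly:

$$v_0=1+\varepsilon,\qquad \kappa=\hat\kappa\,\varepsilon,\qquad L=\ln(1/\varepsilon).\tag{6}$$

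### C. Analytical methods

We first prescribe the times at which the RTD changes branch, and afterwards require $v=1$ at those times. This idea comes from piecewise-linear nerve models [16] and spike-response models [17]. Here the branches and the laser are nonlinear, so the main task is to show that all errors are smaller than the weak pulse interaction itself.

The symbol $o(\cdot)$ refers to $\varepsilon\to0$, and $c$, $C$ are positive constants independent of $\varepsilon$. We write $(K*u)(t)=\int_0^\infty K(t')u(t-t')\,dt'$. A periodic solution is *stable* if all Floquet multipliers, apart from a simple multiplier 1, lie inside the unit circle.

## III. Results and discussion

### A. No feedback

For $\varepsilon=0$, each branch $\beta\in\{1,2\}$ has an equilibrium $\mathbf x_\beta=(1,f_\beta(1),s_\beta,n_\beta)$. The slow RTD rate $\gamma_\beta\in(0,1)$ and the RTD response kernel are given by

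$$\gamma_\beta+\gamma_\beta^{-1}=\frac{f_\beta'(1)}{\mu},\qquad K_\beta(t)=\frac{e^{-\gamma_\beta t}-e^{-t/\gamma_\beta}}{\gamma_\beta^{-1}-\gamma_\beta}.\tag{7}$$

The eigenvalues of the resting laser are the roots of

$$q(\lambda)=(t_{\rm s}\lambda+1-n_2)(t_{\rm n}\lambda+1+s_2)+n_2(s_2+g).\tag{8}$$

Let $-\lambda_{\rm L}$ be a root with the largest real part, and let $\gamma_{\rm L}=\operatorname{Re}\lambda_{\rm L}$. We exclude the borderline cases of a double root and of $\gamma_{\rm L}=\gamma_2$. The RTD is *slow* if $\gamma_2<\gamma_{\rm L}$ and *fast* if $\gamma_2>\gamma_{\rm L}$.

A pulse consists of two edges. The rising edge $\mathbf x_+(t)$ equals $\mathbf x_2$ for $t\le0$ and follows branch 1 afterwards. The falling edge $\mathbf x_-(t)$ equals $\mathbf x_1$ for $t\le0$ and follows branch 2 afterwards. Appendix B shows that each edge converges to the other equilibrium without recrossing $v=1$, and that

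$$1-v_+(t)\sim a_1e^{-\gamma_1t},\qquad v_-(t)-1\sim a_2e^{-\gamma_2t},\qquad a_1,a_2>0,\tag{9}$$

as $t\to\infty$. For a fast RTD, the laser leaves the longer tail

$$s_-(t)-s_2=\operatorname{Re}\big(b\,e^{-\lambda_{\rm L}t}\big)+O\big(e^{-(\gamma_{\rm L}+c)t}\big).\tag{10}$$

This tail changes the next light pulse. Linearize Eqs. (3) and (4) along $\mathbf x_+$, keeping the current $i_+(t)$ fixed. Let $Z(t)$ be the photon component of the solution with $Z=e^{-\lambda_{\rm L}t}$ for $t\le0$. The voltage responses to the two edges and to this perturbation are described by

$$U_+=\mu^{-1}K_2*\dot s_+,\qquad U_-=-\mu^{-1}K_1*\dot s_-,\qquad W=\mu^{-1}K_2*\dot Z.\tag{11}$$

We parameterize the feedback strength by the latency $\delta>0$ at which a returning edge brings the voltage to threshold.

**(A3)** $\hat\kappa=1/U_+(\delta)$, where $U_\pm'(\delta)>0$ and $U_\pm(t)<U_\pm(\delta)$ for all $t<\delta$.

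### B. Pulse interaction

Fix a large constant $M$. By $\mathrm{TLS}_N$ we mean a solution of period $T=\tau+\ell$, with $N$ pulses per period, that stays within a small fixed distance of a concatenation of edges at least $L/M$ apart. The latency $\ell$ lies in a small fixed neighborhood of $\delta$. The period need not be minimal.

Let $d_k$ be the *gap* between the falling edge of pulse $k-1$ and the rising edge of pulse $k$. We define the interaction function and its natural size by

$$\Phi(d)=\frac A\varepsilon e^{-\gamma_2d}-\operatorname{Re}\big(Be^{-\lambda_{\rm L}d}\big),\qquad \sigma(d)=\frac1\varepsilon e^{-\gamma_2d}+e^{-\gamma_{\rm L}d},\tag{12}$$

with

$$A=\frac{a_2U_+(\delta)}{U_+'(\delta)}>0,\qquad B=\frac{b\,W(\delta)}{U_+'(\delta)}.\tag{13}$$

For a slow RTD we set $B=0$. Both coefficients are determined by the circuit without feedback.

A gap is *regular* if $(1+1/M)L/\gamma_2\le d\le ML$. It is *free* if $d\ge M'L$, where $M'>M$ is fixed in Appendix C. On free gaps we redefine $\Phi=0$ and $\sigma=\varepsilon\sigma(ML)$.

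**Result 1 (interaction law).** *Assume (A1)–(A3), and let each gap be regular or free. For small $\varepsilon$, the following holds uniformly in $N$.*

*(i) There are a constant $\delta_\varepsilon=\delta+o(1)$ and $C^1$ functions*

$$\ell_k(d_1,\dots,d_N)=\delta_\varepsilon+\Phi(d_k)+E_k,\qquad |E_k|+\sum_l\Big|\frac{\partial E_k}{\partial d_l}\Big|=o\big(\sigma(d_k)\big),\tag{14}$$

*such that a $\mathrm{TLS}_N$ with these gaps exists if and only if $\ell_1=\dots=\ell_N$. It is unique up to a time shift. Its latency $\ell$ is the common value, and the delay is $\tau=\sum_k(d_k+w_k)-\ell$. The pulse widths satisfy $w_k=\bar w+o(1)$ in $C^1$, where*

$$\bar w=\frac1{\gamma_1}\ln\frac{a_1}{\varepsilon\,[1+\hat\kappa U_-(\delta)]}.\tag{15}$$

*(ii) The Floquet multipliers of modulus at least $1/2$ are the numbers $1/(1-\nu)$ for which a cyclic linear system*

$$\nu\xi_k+\alpha_k(\xi_k-\xi_{k-1})=\sum_{l\in\mathbb Z}\big[\nu\,e_{kl}(\nu)\,\xi_l+\sigma_k\,e'_{kl}\,(\xi_k-\xi_l)\big],\qquad k=1,\dots,2N,\tag{16}$$

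*is singular, counted with multiplicity. Here $\xi_{l+2N}=\xi_l$, the $e_{kl}$ are analytic, and $\sum_l2^{|k-l|}(|e_{kl}|+|e'_{kl}|)=o(1)$. The remaining coefficients are*

$$\alpha_{2k-1}=-\Phi'(d_k),\quad \sigma_{2k-1}=\sigma(d_k),\quad \alpha_{2k}=\alpha_*=\gamma_1\frac{U_+(\delta)+U_-(\delta)}{U_-'(\delta)}>0,\quad \sigma_{2k}=1.$$

The proof is in Appendix C. The function $\Phi$ is the additional latency that a pulse acquires from its predecessor. Its first term is repulsive, because an RTD that has not recovered is further from threshold. Its second term is the effect of the laser tail. For real $\lambda_{\rm L}$ and $B>0$, this term has the form of the force fitted in Ref. [4]. The factor $1/\varepsilon$ keeps the repulsion competitive even when it decays faster.

Leaving aside a fast RTD with $B=0$, there are three regimes. Appendix A proves that each occurs for a characteristic of the form (5).

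| Regime | Condition |
|---|---|
| Repulsive | slow RTD, or fast RTD with $\lambda_{\rm L}$ real and $B<0$ |
| Attractive | fast RTD with $\lambda_{\rm L}$ real and $B>0$ |
| Oscillatory | fast RTD with $\lambda_{\rm L}$ complex and $B\ne0$ |

In Results 2 and 3, we fix $N\ge2$ and express the delay through the mean gap

$$\bar d=\frac{\tau+\delta}N-\bar w,\qquad \Big(1+\frac2M\Big)\frac L{\gamma_2}\le\bar d\le\frac{ML}N.\tag{17}$$

Results 2–4 are proved in Appendix D.

### C. Regime of the slow RTD

**Result 2.** *In the repulsive regime and for small $\varepsilon$, there is exactly one $\mathrm{TLS}_N$ with regular gaps. It is equidistant and stable.*

This proves, for every $N$, the behavior seen for two pulses in Ref. [4]. It also shows its limitation: these states retain nothing but the number of pulses.

The equidistant train exists in all three regimes. Whenever $|\Phi'(\bar d)|\ge c\,\sigma(\bar d)$, its critical multipliers are

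$$\Lambda=1+\Phi'(\bar d)\,[\,1-\Omega+o(1)\,],\qquad \Omega^N=1.\tag{18}$$

### D. Regime of the fast RTD

In the attractive regime, $\Phi$ has one zero $d_0$ and one minimum $d_{\rm c}$:

$$d_0=\frac{1}{\gamma_2-\gamma_{\rm L}}\ln\frac{A}{\varepsilon B},\qquad d_{\rm c}=d_0+\frac{\ln(\gamma_2/\gamma_{\rm L})}{\gamma_2-\gamma_{\rm L}}.\tag{19}$$

Both are regular gaps if $M$ is large. With $x_k=d_k-d_{\rm c}$ and $\bar x=\bar d-d_{\rm c}$, the leading order of Result 1(i) reads

$$\phi(x_1)=\dots=\phi(x_N),\qquad \sum_kx_k=N\bar x,\qquad \phi(x)=\frac{\gamma_{\rm L}e^{-\gamma_2x}-\gamma_2e^{-\gamma_{\rm L}x}}{\gamma_2-\gamma_{\rm L}}.\tag{20}$$

For $0<H<1$, the equation $\phi=-H$ has two roots $x_<<0<x_>$. Every non-equidistant solution therefore has $m$ long and $N-m$ short gaps, with

$$N\bar x=m\,x_>(H)+(N-m)\,x_<(H),\qquad 1\le m\le N-1.\tag{21}$$

These $2^N-2$ branches leave the equidistant train at $\bar x=0$, where $H=1$. They extend to $\bar x=+\infty$ as $H\to0$. Let $\rho=\phi'(x_>)/|\phi'(x_<)|$.

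**Result 3 (bifurcation scenario).** *In the attractive regime, exclude arbitrarily small fixed neighborhoods of $\bar x=0$ and of the fold values below. For small $\varepsilon$, the $\mathrm{TLS}_N$ with regular gaps correspond one-to-one to the solutions of Eq. (20) modulo cyclic permutations, with gaps agreeing up to $o(1)$. Moreover:*

*(a) The equidistant train is stable for $\bar x<0$ and has $N-1$ unstable multipliers for $\bar x>0$.*

*(b) A branch with $m\ge N/2$ lies in $\bar x>0$, has no fold, and has $m-1$ unstable multipliers.*

*(c) A branch with $m<N/2$ has exactly one fold. It lies at negative $\bar x$, where $\rho=m/(N-m)$. The branch has $m$ unstable multipliers before the fold and $m-1$ beyond it.*

Hence the only stable non-equidistant state has a single long gap. It is a *molecule* of $N$ equally spaced pulses, whose inner gaps approach $d_0$ as the delay grows.

For $N=2$, the molecule branches off supercritically and has twice the minimal period of the train. For $N\ge3$, it becomes stable at the fold $\rho=1/(N-1)$, while the train is still stable, so the transition is hysteretic. In the present limit, this answers the question left open in Ref. [4]. It also matches the scenario computed for $N\le5$ in the Yamada model [7], and identifies the symmetry-broken state of the RTD-LD as a molecule.

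So far, the required smallness of $\varepsilon$ depends on $N$. The next result concerns one fixed device with arbitrarily many pulses. Fix $c_0>0$, and let $\mathcal D$ be the set of regular zeros of $\Phi$ at which $\Phi'\le-c_0\sigma$.

**Result 4 (memory).** *There are constants $\varepsilon_0$ and $C$ with the following property. Let $\varepsilon<\varepsilon_0$, $N\ge1$, and $\tau\ge CNL$. For every sequence $(d_2^*,\dots,d_N^*)\in\mathcal D^{N-1}$, there is a stable $\mathrm{TLS}_N$ with a free gap $d_1$ and with $d_k=d_k^*+o(1)$ for $k\ge2$.*

Take $c_0$ small and $M$ large. In the attractive regime, $\mathcal D=\{d_0\}$. Every pulse number up to $\tau/(CL)$ is then stored permanently.

In the oscillatory regime, let $\omega=\operatorname{Im}\lambda_{\rm L}$. For regular $d\ge2L/(\gamma_2-\gamma_{\rm L})$,

$$e^{\gamma_{\rm L}d}\,\Phi(d)=-|B|\cos(\omega d-\arg B)+o(1)\quad\text{in }C^1.$$

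Thus $\mathcal D$ contains one gap per relaxation oscillation, and $|\mathcal D|\ge cL$. The free gap marks the beginning of the sequence, so different sequences give different orbits. The device therefore stores at least

$$\Big(\Big\lfloor\frac{\tau}{CL}\Big\rfloor-1\Big)\log_2|\mathcal D|\quad\text{bits}\tag{22}$$

in stable states, without an external clock. By comparison, storing only the pulse number gives about $\log_2(\tau/L)$ bits.

### E. Characteristic time scale

The rate $\gamma_2$ does not depend on $t_{\rm c}$, whereas $\gamma_{\rm L}=t_{\rm c}/t_{\rm L}$, with $t_{\rm L}$ the physical relaxation time of the resting laser. Attraction is therefore possible only below

$$t_{\rm c}^*=\gamma_2\,t_{\rm L}.\tag{23}$$

For a short photon lifetime, Eq. (8) gives $t_{\rm L}\approx\tau_{\rm n}/[1+s_2+n_2(s_2+g)/(1-n_2)]$.

In the attractive regime, the stability boundary $\bar d=d_{\rm c}$ takes the form

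$$t_{\rm c}=t_{\rm c}^*\Big[1-\frac1{\gamma_2\bar d}\ln\frac{\gamma_2A}{\varepsilon\gamma_{\rm L}B}\Big],\tag{24}$$

with the coefficients evaluated at $t_{\rm c}$. The critical time scale thus depends on the pulse density as well as on the device.

As a consistency check outside the proven range, consider the rest state of Ref. [4] at $v_0=1.5$ and $\kappa=1$. There $f'\approx3.7$, $\mu\approx1.4$, $n_2\approx0.74$, $s_2\approx0.04$, $g\approx0.0033$, and $\tau_{\rm n}=330$ ps. Equation (23) gives $t_{\rm c}^*\approx130$ ps. The reported loss of stability at 52 ps lies below this bound.

## IV. Conclusions

We have derived the pulse interaction of the RTD-LD near the threshold of a sharp resonance and classified its multi-pulse states. A fast RTD can destabilize the equidistant train, but a stable molecule with the same pulse number then takes its place. With an underdamped laser, the same slow tail stores a number of bits proportional to the delay. This suggests operating a fast memory close to the RTD threshold, with weak feedback and with the laser pumped above its own threshold.

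The analysis has limits. We give no numerical bounds on $\varepsilon$, $\Gamma$, or $r$, and the bounds on $\Gamma$ and $r$ may depend on $\varepsilon$ and $\tau$. We do not resolve the shrinking windows around the bifurcation points, where invariant tori as in Ref. [7] may occur, nor do we exclude attractors other than TLSs. Finally, the stability is local and deterministic. Since the binding is weak, the lifetime of the patterns under noise is the natural next question.

## Appendix A: System parameters

The values of Ref. [4] are $h_0\approx3.27$, $h_1\approx1.06$, $h_2\approx-3.09$, $h_3\approx4.37$, and $\mu\approx1.4$. Assumption (A1) holds if $h_0$ is doubled. Indeed, $F'\le h_3$ because $h_2<0$, so $f_2'\ge h_0h_1e^{h_1}-\pi h_3>6$ for $v\ge1$. Also $f_1'>6$ for $v\ge0$, and $f_1(0)=0<f_2(1)$.

Assumption (A2) is a choice of $j$. Taylor expansion of the edges shows that $U_\pm$ start as positive multiples of $t^5$, so (A3) holds for all small $\delta$. The repulsive regime then occurs whenever $t_{\rm c}>t_{\rm c}^*$.

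**Attractive regime.** Suppose that

$$2\eta\Delta>q(0).\tag{25}$$

This holds for small $g$ whenever the pulse carries the pump across the lasing threshold, since then $q(0)\to1-j-\eta f_2(1)<\eta\Delta$. We show that the device is attractive for every sufficiently large $\delta$, provided that $\theta=1/t_{\rm n}$ is small enough at fixed $t_{\rm s}$ and $\delta$.

The functions $I_\pm=|i_\pm(t)-i_\pm(0)|$ increase from 0 to $\Delta$, with positive derivative for $t>0$. Let $Q(t)$ be the normalized exponential kernel with rate $(1-n_2)/t_{\rm s}$. On bounded intervals, regular perturbation gives

$$\dot n_+=\theta\eta I_++O(\theta^2),\qquad \dot s_+=\theta\eta\frac{s_2+g}{1-n_2}\,Q*I_++O(\theta^2).$$

The same holds for $-\dot n_-$ and $-\dot s_-$, with $I_-$ and index 1. Hence $U_\pm/\theta$ converge in $C^1$ to functions with positive derivative for $t>0$, and (A3) follows.

Next, $\lambda_{\rm L}=\theta q(0)/(1-n_2)+O(\theta^2)$ is real and smaller than $\gamma_2$. To leading order $Z=1$, and its carrier component is $Z_n=(1-n_2)/(s_2+g)$. Differentiate $t_{\rm s}\dot Z=(n_+-1)Z+(s_++g)Z_n$ and use $\dot Z_n=-\theta[n_+Z+(1+s_+)Z_n]$. Then $Y=\lim_{\theta\to0}\dot Z/\theta$ obeys

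$$t_{\rm s}\dot Y=-(1-n_2)Y+\eta I_++\eta\,Q*I_+-q(0).$$

Since $\int_0^\infty K_2\,dt=1$, we obtain

$$\lim_{\delta\to\infty}\lim_{\theta\to0}\frac{W(\delta)}\theta=\frac{2\eta\Delta-q(0)}{\mu(1-n_2)}>0.$$

It remains to show $b>0$. At $\theta=0$, the curve $v=1$, $i=f_2(1)$, $s=g(n_0+n)/(1-n)$ is normally attracting for $n<1$. By Fenichel's theorem [18], a compact piece persists as a locally invariant curve, and orbits in its basin converge at a rate of order one to orbits on it. The falling edge thus converges to an orbit that starts near $n=n_1>n_2$ and approaches $\mathbf x_2$ from above along the slow eigenvector. The $s$ and $n$ components of this eigenvector have the same sign. Hence $b>0$ and $B>0$.

**Oscillatory regime.** Let $q$ have complex roots, as it does for a class-B laser above threshold with small $g$. This property is independent of $t_{\rm c}$. As $t_{\rm c}\to0$, the RTD becomes fast and the pump drop becomes a step in physical time. Then $b$ tends to the leading amplitude of a nonconstant orbit converging to a planar focus, which is nonzero. Moreover,

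$$W(0)=-\frac{\lambda_{\rm L}}{\mu(\gamma_2-\lambda_{\rm L})(\gamma_2^{-1}-\lambda_{\rm L})}\neq0.$$

Thus $B\ne0$ for small $t_{\rm c}$ and sufficiently small $\delta$.

## Appendix B: Edge solutions

For the falling edge, put $V=v-1$ and $I=i-f_2(1)$. For the rising edge, put $V=1-v$ and $I=f_1(1)-i$. In both cases,

$$\mu\dot V=I-\varphi V,\qquad \dot I=-\mu V,\qquad V(0)=0,\quad I(0)=\Delta,$$

where $\varphi$ is a secant slope of the active branch. The ratio $R=\mu V/I$ satisfies

$$\dot R=1-(\varphi/\mu)R+R^2,\qquad \dot I=-RI.$$

As long as $0<I<\Delta$, the voltage stays in the range of (A1), so $\varphi>2\mu$. Hence $\dot R>0$ at $R=0$ and $\dot R<0$ at $R=1$. It follows that $0<R<1$ and $0<I<\Delta$ for all $t>0$, and that $R\ge c$ for $t\ge1$. Therefore $V$ and $I$ decay exponentially, and

$$\dot R=(R-\gamma_\beta)(R-\gamma_\beta^{-1})+O(e^{-ct}).$$

Since $R<1<\gamma_\beta^{-1}$, the ratio converges exponentially to $\gamma_\beta$. This proves Eq. (9).

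By (A2), the quadrant $s,n\ge0$ is invariant. Solutions are bounded because

$$\frac{d}{dt}(t_{\rm s}s+t_{\rm n}n)=j+\eta i+gn_0-s-(1-g)n.$$

At constant pump there is a single equilibrium in the quadrant. It has $n<1$ and is linearly stable. The Dulac function $1/s$ excludes cycles, so the equilibrium attracts the whole quadrant. A bounded solution of an asymptotically autonomous system converges to a globally asymptotically stable equilibrium of the limit system [19]. Hence the edges converge, and they do so exponentially.

For a fast RTD, the forcing $I$ and the quadratic terms decay faster than $e^{-\gamma_{\rm L}t}$. Variation of constants then gives Eq. (10), together with the corresponding expansions of $n_-$ and of the time derivatives.

## Appendix C: Derivation of the interaction law

All constants in this appendix are independent of $N$ and of the switching times.

### 1. Prescribed switching

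Let $(t_k)_{k\in\mathbb Z}$ be any sequence with $D_k=t_k-t_{k-1}\ge L/M$. Odd indices denote rising edges, so that $D_{2k-1}=d_k$ and $D_{2k}=w_k$. Consider Eqs. (1)–(4) with the branch changed at the times $t_k$, regardless of $v$, and with $s(t+\ell)$ in place of $s(t-\tau)$. For $T$-periodic functions and $\tau=T-\ell$, these feedback terms coincide.

The concatenation $\bar{\mathbf x}$ of edges solves this problem up to jumps $O(\varepsilon^c)$ and a residual $O(\varepsilon)$. Let $\Psi(t,t')$ be the propagator of the variational equation without feedback. Along a single edge it decays exponentially. Since the intervals are long, the constant lost at each edge can be absorbed into the rate. Thus, for some $c_*>0$,

$$\|\Psi(t,t')\|\le Ce^{-2c_*(t-t')},\qquad t\ge t',$$

along $\bar{\mathbf x}$ and along all uniformly nearby functions.

Variation of constants now defines a contraction in the supremum norm. It yields a unique solution $\mathbf x$ near $\bar{\mathbf x}$, and $\mathbf x-\bar{\mathbf x}=O(\varepsilon^c)$. Periodic data give a periodic solution. The dependence on $\ell$ and on the switching times is $C^1$, because the only shifted variable, $s$, is twice continuously differentiable.

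From now on, $\Psi$ is taken along $\mathbf x$. It is block triangular, with RTD block $\Psi_{\rm R}$. After each switching, its coefficients differ by $O(\varepsilon^c)$ from those along the edge, which converge exponentially to constants. Since $\varepsilon^cL\to0$, Gronwall's inequality gives, for times $O(L)$ on branch $\beta$,

$$\|\Psi_{\rm R}(t,t')\|\le Ce^{-\gamma_\beta(t-t')},\qquad \Psi_{\rm R}-\Psi_{\rm R}^{\rm edge}=o(1)\,e^{-\gamma_\beta(t-t')}.\tag{26}$$

In a gap, the same estimates hold for the full $\Psi$ with the rate $\gamma=\min(\gamma_2,\gamma_{\rm L})$.

### 2. The voltage between two edges

On the interval before $t_k$, subtract the constant $(v_0,f_\beta(v_0)+\kappa s_\beta)$ from $(v,i)$. The difference obeys a linear equation with a secant slope in place of $f_\beta'$, so estimates of the form (26) apply. Its forcing is $-(\kappa/\mu)[s(t+\ell)-s_\beta]$. Measuring $t\in[0,D_k]$ from $t_{k-1}$, we obtain

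$$\frac{v-1}\varepsilon=1+\frac{v_\mp(t)-1+o(1)e^{-\gamma_\beta t}}\varepsilon\mp\hat\kappa U_\pm(t-D_k+\ell)+O(e^{-ct})+o(1).\tag{27}$$

Upper signs refer to odd $k$. For $t$ beyond a large multiple of $L$, the homogeneous part is $o(\varepsilon)$, so Eq. (27) holds for intervals of any length. The current has the corresponding expansion. By Eq. (1), we may therefore differentiate Eq. (27) for $t=D_k-O(1)$.

The switching conditions are $G_k:=[v(t_k)-1]/\varepsilon=0$.

### 3. Response to a single edge

At $t_l$, the derivative $\dot{\mathbf x}$ jumps by $[\dot{\mathbf x}]_l=\mp(\Delta/\mu+o(1))\,\mathbf e_v$. We follow this jump through the linearized equation, with the feedback multiplied by a complex number $|z|\le2$. The response is $\mathbf y^l=\sum_{p\ge0}z^p\mathbf y_p$, where

$$\mathbf y_0(t)=\Psi(t,t_l)[\dot{\mathbf x}]_l\,\mathbf 1_{t>t_l},\qquad \mathbf y_{p+1}(t)=-\frac\kappa\mu\int_{-\infty}^t\Psi(t,t')\,\mathbf e_v\,y_{p,s}(t'+\ell)\,dt'.$$

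By induction, $\mathbf y_p$ vanishes for $t<t_l-p\ell$, and

$$|\mathbf y_p(t)|\le C(C\varepsilon)^pe^{-c_*(t-t_l)}.\tag{28}$$

Define $\chi_{kl}(z)=y^l_v(t_k^-)/\varepsilon$. Equation (28) and the support property give

$$|\chi_{kl}|\le\frac C\varepsilon e^{-c_*(t_k-t_l)}\quad(l<k),\qquad |\chi_{kl}|\le\frac1\varepsilon(C\varepsilon)^{(t_l-t_k)/\ell}\quad(l>k).\tag{29}$$

The influence of later edges is thus smaller than any power of $\varepsilon$. We choose $M'>M$ so large that $e^{-c_*M'L}\le\varepsilon^3\sigma(ML)$. Then all coefficients with $l\neq k$ are negligible in the row of a free gap.

For $l=k$, the term $p=0$ vanishes and the terms $p\ge2$ contribute $O(\varepsilon)$. In the term $p=1$, we have $y_{0,s}=\dot s_\pm+o(1)$ and $\Psi_{vv}(t_k,t')=K_\beta'(t_k-t')+o(1)$. Hence

$$\chi_{kk}=\mp z\,\hat\kappa U_\pm'(\ell)+o(1).\tag{30}$$

We now prove sharper bounds for $l<k$. Put $u=e^{-c_*(t_{k-1}-t_l)}$ and $D=D_k$. We claim that

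$$|\chi_{kl}|\le C\sigma_k\,u,\tag{31}$$

$$\chi_{k,k-1}=\frac{\gamma_1a_1}\varepsilon e^{-\gamma_1D}+o(1)\qquad(k\text{ even}),\tag{32}$$

$$\chi_{k,k-1}=-\frac{\gamma_2a_2}\varepsilon e^{-\gamma_2D}+z\hat\kappa\operatorname{Re}\big(\lambda_{\rm L}bW(\ell)e^{-\lambda_{\rm L}D}\big)+o(\sigma_k)\qquad(k\text{ odd}).\tag{33}$$

For even $k$, we assume $D=\bar w+O(1)$. For odd $k$, we assume $D\le M'L$ and take $\sigma_k=\sigma(D)$ from Eq. (12). The second term of Eq. (33) is absent for a slow RTD.

The voltage component of $\mathbf y_0$ involves only $\Psi_{\rm R}$. By Eq. (26), it contributes $O(ue^{-\gamma_\beta D}/\varepsilon)$ to $\chi_{kl}$. For $l=k-1$, it gives the first terms of Eqs. (32) and (33). For even $k$, the terms $p\ge1$ contribute $o(u)$ by Eq. (28), which settles that case.

For odd $k$, fix $P\ge 1$ with $\varepsilon^P=o(e^{-\gamma M'L})$. The terms $p>P$ contribute $o(\sigma_ku)$. For $p\le P$, start the integral for $\mathbf y_p$ at $t_{k-1}$ and bound its initial value by Eq. (28). Induction with Eq. (26) gives

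$$|\mathbf y_p(t)|\le C(\varepsilon L)^p\,u\,e^{-\gamma(t-t_{k-1})},\qquad t_{k-1}<t\le t_k+(P-p)\ell.$$

Thus the terms $2\le p\le P$ also contribute $o(\sigma_ku)$. The term $p=1$ contributes at most

$$Cu\Big[e^{-\gamma_2D}+\int_0^De^{-\gamma_2(D-t)}e^{-\gamma t}\,dt\Big].$$

This is $o(\sigma_ku)$ for a slow RTD and $O(ue^{-\gamma_{\rm L}D})$ for a fast one, which proves Eq. (31).

Finally, let the RTD be fast and $l=k-1$. For bounded $t$, Eqs. (10) and (26) give

$$y_{0,s}(t_k+t)=-\operatorname{Re}\big(\lambda_{\rm L}b\,e^{-\lambda_{\rm L}D}Z(t)\big)+o(e^{-\gamma_{\rm L}D}).$$

After multiplication by $e^{\gamma_{\rm L}D}$, the integrand of $y_{1,v}(t_k)/\varepsilon$ is dominated by $Ce^{-(\gamma_2-\gamma_{\rm L})(t_k-t')}$. Dominated convergence and the identity $K_2'*Z=K_2*\dot Z$ yield the second term of Eq. (33).

### 4. Existence

At $z=1$ we have $\dot{\mathbf x}=\sum_l\mathbf y^l$. Shifting the switching times by $\xi_l$ changes $\mathbf x$ by $-\sum_l\xi_l\mathbf y^l$ to first order. Therefore

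$$dG_k=\sum_l\chi_{kl}(1)\,(\xi_k-\xi_l)+\big[\mp\hat\kappa U_\pm'(\ell)+o(1)\big]\,d\ell,\tag{34}$$

where the last coefficient is computed as in Eq. (30).

By Eqs. (29) and (31), $\partial G_k/\partial D_k=\chi_{k,k-1}(1)+o(\sigma_k)$. The derivatives with respect to the other lengths sum to $o(\sigma_k)$ and decay exponentially in those lengths. Changing the other lengths arbitrarily thus changes $G_k$ by $o(\sigma_k)$.

For odd $k$, let $G_\infty(\ell)$ be the limit of $G_k$ as all lengths tend to infinity. Send the other lengths to infinity first, and then integrate in $D_k$, using Eq. (33) up to $M'L$ and Eq. (29) beyond. For a regular gap, this gives

$$G_k=G_\infty(\ell)+\frac{a_2}\varepsilon e^{-\gamma_2D_k}-\hat\kappa\operatorname{Re}\big(bW(\ell)e^{-\lambda_{\rm L}D_k}\big)+o(\sigma_k).\tag{35}$$

For a free gap, the two middle terms are absent. By Eqs. (27) and (34), $G_\infty=1-\hat\kappa U_++o(1)$, with slope $-\hat\kappa U_+'+o(1)$. It therefore has a single zero $\delta_\varepsilon=\delta+o(1)$.

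For even $k$, the condition $G_k=0$ reads $a_1e^{-\gamma_1D_k}/\varepsilon=1+\hat\kappa U_-(\ell)+o(1)$. By Eq. (32), these conditions are diagonally dominant in the widths. They determine the widths uniquely, with derivatives $O(1)$ in $\ell$ and $o(1)$ in the gaps. We insert these widths into Eq. (35) and solve each condition for $\ell$. This gives Eqs. (14) and (15).

It remains to check that a solution of all conditions $G_k=0$ uses the correct branch at all times. Immediately after a switching, this follows from $\dot v=\mp\Delta/\mu+o(1)$. For later bounded $t$, the term of order $1/\varepsilon$ dominates Eq. (27) and has the correct sign by Appendix B.

In a gap, this term remains positive for large $t$, and $1-\hat\kappa U_+$ is positive before the endpoint by (A3). Within a pulse and for large $t$, the leading part of $(1-v)/\varepsilon$ is

$$[1+\hat\kappa U_-(\delta)]\,e^{\gamma_1(D_k-t)}-1-\hat\kappa U_-(t-D_k+\delta),$$

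which is also positive before the endpoint. In both cases the derivative at the endpoint is strictly negative, so the errors create no earlier zero.

Thus we have a solution of Eqs. (1)–(4). At each crossing, $\dot v$ is nonzero and has the same sign on both branches. Conversely, every $\mathrm{TLS}_N$ solves the prescribed problem for its own switching times. This proves part (i).

### 5. Floquet multipliers

A Floquet solution with multiplier $1/z$ satisfies $\mathbf y(t-\tau)=z\,\mathbf y(t+\ell)$. It jumps by $-\xi_l[\dot{\mathbf x}]_l$ at $t_l$, where the shifts obey $\xi_{l+2N}=\xi_l/z$. In the supremum norm with weight $|z|^{t/T}$, the feedback operator has norm $O(\varepsilon)$ for $|z|\le2$. Hence $\mathbf y=-\sum_l\xi_l\mathbf y^l$, and the linearized switching conditions are

$$\sum_l\big[\chi_{kl}(1)\,\xi_k-\chi_{kl}(z)\,\xi_l\big]=0.$$

This elimination is a Schur complement with an invertible block that is analytic in $z$, so it preserves multiplicities.

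Absorb the Floquet factor into $\tilde\chi_{kl}=z^{-\lfloor(l-1)/2N\rfloor}\chi_{kl}$, so that $\xi$ becomes periodic. These coefficients are analytic at $z=0$, because only powers $p\ge(t_l-t_k)/\ell$ occur for $l>k$. Row $k$ becomes

$$\sum_l\chi_{kl}(1)(\xi_k-\xi_l)+\sum_l\big[\tilde\chi_{kl}(1)-\tilde\chi_{kl}(z)\big]\xi_l=0.$$

Set $\nu=1-z$. By the maximum principle, a term bounded by $h$ on $|z|\le2$ contributes at most $2h|\nu|$ to the second bracket. Divide the row by $\mp\hat\kappa U_\pm'(\delta)$ and insert Eqs. (29)–(33), using $\ell=\delta+o(1)$ and $\sigma(d_k)=o(1)$. The result is Eq. (16). ∎

## Appendix D: Pulse patterns and their stability

### 1. Multipliers at fixed $N$

As $\varepsilon\to0$, the determinant of Eq. (16) tends to $\nu^N(\nu+\alpha_*)^N$. Only the $N$ roots near $\nu=0$ can therefore affect stability. Since $|1-\nu|^2=1-2\operatorname{Re}\nu+|\nu|^2$, such a root is unstable if its rescaled limit has positive real part, and stable if it has negative real part.

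Suppose that $|\alpha_k|\ge c\sigma_k$ for all $k$. Rescale $\nu$ by $\min_k|\alpha_k|$ and divide row $k$ by $\alpha_k$. The right-hand side of Eq. (16) then vanishes in the limit. By Hurwitz's theorem, the roots on this scale converge to those of the limit of

$$\prod_{k=1}^N\Big(1-\frac\nu{\Phi'(d_k)}\Big)=1.\tag{36}$$

For equal gaps, all $\ell_k$ agree by symmetry, and $\tau$ increases with the gap. So the equidistant train exists, and Eq. (36) gives Eq. (18).

### 2. Proof of Result 2

In the repulsive regime, $\Phi$ and $-\Phi'$ are both comparable to $\sigma$. The conditions $\ell_k=\ell_1$ give $\Phi(d_k)/\Phi(d_1)\to1$, and hence $d_k=\bar d+o(1)$.

Divide these conditions by $\Phi'(\bar d)$ and add the equation for $\tau$. Near the equidistant point, the Jacobian is close to that of the invertible map $d\mapsto(d_2-d_1,\dots,d_N-d_1,\sum_kd_k)$. The solution is therefore unique. It is stable by Eq. (18). ∎

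### 3. Proof of Result 3

**Shape of the branches.** Put $\Theta=(\gamma_2-\gamma_{\rm L})/2$. For $x>0$,

$$\phi(x)-\phi(-x)=\frac{\gamma_2\sinh\gamma_{\rm L}x-\gamma_{\rm L}\sinh\gamma_2x}{\Theta}<0,$$

so $x_>>|x_<|$. At either root of $\phi=-H$, direct calculation gives

$$\frac{d\ln|\phi'|}{dH}=\frac{\gamma_2+\gamma_{\rm L}}{\phi'}-\frac{\gamma_2\gamma_{\rm L}H}{\phi'^2},\qquad \frac{\gamma_2\gamma_{\rm L}H}{\phi'}=\frac{\gamma_2+\gamma_{\rm L}}2+\Theta\coth\Theta x.$$

Subtracting the first identity at the two roots and inserting the second, we find

$$\frac{d\ln\rho}{dH}=\Theta\Big[\frac1{\phi'(x_>)}+\frac1{|\phi'(x_<)|}\Big]\big[\coth\Theta|x_<|-\coth\Theta x_>\big]>0.$$

Thus $\rho$ increases strictly from 0 to 1 as $H$ runs from 0 to 1. Equation (21) gives

$$N\frac{d\bar x}{dH}=\frac{(N-m)\rho-m}{\phi'(x_>)},$$

which proves the statements about directions and folds.

**Correspondence.** It suffices to consider sequences $\varepsilon\to0$ along which $\bar x$ converges in $[-\infty,\infty]$. If one $x_k\to-\infty$, Eq. (14) forces all of them to do so, and the proof of Result 2 applies.

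If $\bar x$ is bounded, all $x_k$ are therefore bounded. After division by $|\Phi(d_{\rm c})|$, the equations converge in $C^1$ to Eq. (20). A solution of Eq. (20) is nondegenerate if all $\phi'(x_k)\ne0$ and $\sum_k1/\phi'(x_k)\ne0$. This fails only at the branch point and at the folds, so the implicit function theorem gives the correspondence.

If $\bar x\to+\infty$, the common value $\ell-\delta_\varepsilon$ is $o(|\Phi(d_{\rm c})|)$. Each gap then either equals $d_0+o(1)$ or has $x_k\to\infty$, and the long gaps agree up to $o(1)$. Let $d_1$ be long, and divide $\ell_k-\ell_1$ by the slope $\Phi'$ at gap $k$ of the corresponding solution of Eq. (20). The residual there is $o(1)$. The Jacobian tends to that of the invertible linear map with components $d_k$ for short gaps, $d_k-d_1$ for the other long gaps, and $\sum_kd_k$. Each pattern thus has exactly one solution.

**Stability.** Part (a) follows from Eq. (18). For $m$ long gaps, rescale $\nu$ by the slope $\Phi'$ at a long gap. Equation (36) becomes

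$$\Pi(\hat\nu):=(1+\rho\hat\nu)^{N-m}(1-\hat\nu)^m=1.$$

On the imaginary axis, $|\Pi|\ge1$, with equality only at 0. For $0\le\vartheta<1$, the equation $\Pi=\vartheta$ therefore has exactly $m$ roots in the right half-plane, as it does for $\vartheta=0$.

As $\vartheta\to1$, one root reaches 0 and becomes the trivial one. It arrives from the right precisely when $\Pi'(0)=(N-m)\rho-m$ is negative. This leaves $m-1$ unstable roots for $\rho<m/(N-m)$ and $m$ for $\rho>m/(N-m)$.

If $\rho\to0$, only $m$ roots remain on this scale, and $m-1$ of them are unstable. To find the others, rescale $\nu$ and the odd rows of Eq. (16) by $|\Phi'(d_0)|$. The limiting determinant is proportional to $\hat\nu^m(\hat\nu+1)^{N-m}$, so the other $N-m$ roots are stable. ∎

### 4. Proof of Result 4

Apply Result 1 with $M$ doubled, so that the points of $\mathcal D$ lie well inside the regular range. Fix $d_1\ge C_1(N+L)$ with a large constant $C_1$, and consider the map

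$$d_k\mapsto d_k-\frac{\ell_k-\ell_1}{\Phi'(d_k^*)},\qquad k=2,\dots,N.$$

By Eq. (14) and $|\Phi''|\le C\sigma$, it contracts a small ball around $d^*$ in the maximum norm and moves the center by $o(1)$, uniformly in $N$. Its fixed point gives a $\mathrm{TLS}_N$ that depends continuously on $d_1$. The delay is at most $CNL$ at the smallest $d_1$ and tends to infinity with $d_1$. Hence every $\tau\ge CNL$ occurs.

For stability, let $|1-\nu|\le1$, so that $\operatorname{Re}\nu\ge0$. Introduce the variables $u=\nu\xi_1$ and $\zeta_k=\xi_k-\xi_1$, with the norm $\|\zeta\|=\max_{1\le k\le2N}2^{-k}|\zeta_k|$. Equation (16) becomes

$$u+(\nu+\alpha_k)\zeta_k-\alpha_k\zeta_{k-1}=R_k,\qquad |R_k|\le o(1)\big[\,|u|+(|\nu|+\sigma_k)\,2^k\|\zeta\|\,\big].$$

The terms $l\le0$, which reach back across the free gap, need a separate estimate. By Eq. (29), their $\zeta$-dependent part is at most $C4^Ne^{-c_*d_1}\|\zeta\|/\varepsilon$. This obeys the stated bound if $C_1$ is large.

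For $k\ge2$, we have $\alpha_k\ge c\sigma_k$ and $|\nu+\alpha_k|\ge\max(|\nu|,\alpha_k)$. Let $\alpha=\min_{k\ge2}\alpha_k$. These rows give

$$\|\zeta\|\le\big(\tfrac12+o(1)\big)\|\zeta\|+\frac{C|u|}{|\nu|+\alpha}.$$

In row 1, we have $\alpha_1=0$, $\zeta_1=0$, and $\sigma_1\le\alpha$, so

$$|u|\le o(1)\,(|\nu|+\alpha)\,\|\zeta\|.$$

Together, these inequalities force $u=0$ and $\zeta=0$. The system is thus nonsingular in the variables $(u,\zeta)$. Its determinant in the original variables is $\nu$ times a function without zeros on $|1-\nu|\le1$. The only multiplier on or outside the unit circle is therefore the simple multiplier 1. ∎

## Appendix E: Smooth characteristic

Fix $\varepsilon$, $\tau$, and one of the periodic solutions above. Take as the state the point $\mathbf x(0)$ together with the history of $s$ in $C^1[-\tau,0]$. Choose a Poincaré section $i=\text{const}$ on an edge, such that neither 0 nor $\tau$ is a switching time.

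Outside a thin layer around $v=1$, both $f$ and $f'$ converge uniformly as $\Gamma\to0$. Inside the layer, $f$ lies between $f_2$ and $f_1$. By Appendix C.4, $\dot v$ therefore has a fixed sign and is bounded away from zero during each passage.

Use $v$ as the independent variable in the layer. The equations for $(t,i,s,n)$ and their variational equations then contain $f$ but not $f'$. Their coefficients are bounded and converge for every $v\ne1$. By dominated convergence and Gronwall's inequality, the passage map and its derivative are jointly continuous in the state, in $\Gamma\ge0$, and in $r$.

The new history of $s$ is obtained from $v$ by three integrations, so the same continuity holds for the full return map. Its derivative is compact because $T>\tau$. At $\Gamma=r=0$, the nonzero eigenvalues of this derivative are the nontrivial multipliers computed above.

Consequently, stability in our sense implies orbital asymptotic stability. By the implicit function theorem, each hyperbolic solution persists for small $\Gamma$ and $r$, with the same number of unstable multipliers. ∎
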